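\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tX}{\tilde X}
\newcommand{\Xe}{X^{\mathrm e}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\title{Efficient M-estimation under Two-Phase Sampling\\ with Arbitrarily Many Adaptive Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

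\begin{document}
\maketitle

\begin{abstract}
Kluger and Bates (2026) obtained an asymptotically normal M-estimator for two-phase studies in which labels are collected in a fixed number of adaptive Bernoulli waves. Its variance generally exceeds the semiparametric bound. We construct an estimator that attains the bound. It does so for any number of waves, for Bernoulli, stratified or one-at-a-time sampling, and for labelling fractions that may tend to zero. Only a unit's total labelling probability has to converge, at no particular rate, and the loss need only be convex with a square-integrable local Lipschitz constant and a nondegenerate quadratic expectation. We give confidence intervals that cover quantiles, and a variant that stays valid when the design does not converge. The estimator uses a forecast obtained by rehearsing the sampling strategy on a negligible subsample. We prove that some such knowledge of the strategy is necessary: every efficient estimator based on the recorded data and probabilities alone, including pooled inverse probability weighting, fails to be $\sqrt N$-consistent under some convergent two-wave design.
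\end{abstract}

\noindent{\bf Keywords:} active inference, adaptive designs, semiparametric efficiency, two-phase sampling

\section{Introduction}

Many studies hold cheap measurements, such as covariates and model predictions, on $N$ units, and can afford an accurate label on only some of them. It is natural to buy the labels in waves and let the early labels decide where the later ones go \citep{MC15,CL20}. The labelled units are then dependent, and the usual theory of two-phase estimation does not apply.

\citet{KB26}, henceforth KB, gave the first limit theory for general M-estimators in this setting. They form an inverse probability weight for each wave and average these weights with prespecified constants. Their central limit theorem assumes a fixed number of Bernoulli waves, probabilities bounded away from zero and one, a convergent labelling rule in every wave, and $2+\eta$ moments. Averaging with constants has a price: a unit picked in a wave where its chance was small receives a large weight, even if another wave was very likely to pick it.

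The benchmark is the efficient variance for a single wave with the same \emph{total} labelling probability. Practitioners aim at it by weighting each unit by the inverse of its total probability. But that probability depends on later waves, which depend on the unit's own label, so these pooled weights are biased. The question is whether the benchmark can be reached without further restrictions on the design.

\paragraph{Our contribution.} We show that it can, and we identify what the analyst must know to reach it.
\begin{enumerate}
\item We give closed-form weights that are exactly unbiased under every design with overlap, and that equal the pooled weights when a forecast of the total probability is correct. The resulting estimator is asymptotically linear (Theorem~\ref{thm:lin}), normal (Theorem~\ref{thm:clt}) and locally asymptotically minimax (Proposition~\ref{prop:lam}). Growing numbers of waves, fixed-size waves, vanishing labelling fractions and fine-tuned predictions are all allowed.
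\item In the setting of KB, the bound is attained under a subset of their assumptions and with no additional labels. The variance ratio between their default estimator and ours can be arbitrarily large (Corollary~\ref{cor:KB}).
\item Our Wald intervals need no second derivative of the loss. At an arbitrarily small cost in efficiency, they can be made valid for designs that do not converge (Theorem~\ref{thm:ci}).
\item An analyst who sees the sampling log but not the strategy can come arbitrarily close to the bound, but cannot attain it for all convergent designs (Theorem~\ref{thm:log}).
\end{enumerate}
Section~\ref{sec:related} compares these results with earlier work. All proofs are in the appendices.

\section{Setting, point estimator, and confidence intervals}

A unit is a Euclidean random vector $V=(\tX,\Xe)\sim P$, where $\tX\in\R^p$ is cheap and the label $\Xe$ is expensive. The target $\theta_0$ minimizes $L(\theta)=\E[l_\theta(V)]$ over a convex set $\Theta\subseteq\R^d$. We write $Pf=\int f\,dP$, and $f_i$ for the value of $f$ at unit $i$. Limits are taken as $N\to\infty$. A deterministic sequence $n\le N$ gives the order of the labelling budget, with
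\[
n\to\infty,\qquad \nu\equiv n/N\to\rho\in[0,1].
\]
The number of waves $K=K_N$ is arbitrary.

\subsection{The sampling scheme}

Let $V_1,\dots,V_N$ be i.i.d.\ from $P$. We also use a \emph{training sample} of $N_0$ further i.i.d.\ units, fully observed, where $N_0\to\infty$ and $N_0=o(n)$. Let $\cT$ be generated by this sample and any auxiliary randomization; it is independent of $(V_i)_{i\le N}$. For the designs of KB, the training sample can be taken from the first wave (Corollary~\ref{cor:KB}).

Phase I reveals $\cD_0=\sigma(\cT,\tX_1,\dots,\tX_N)$. Let $A_{ik}$ indicate that unit $i$ is unlabelled at the start of wave $k$. In that wave:
\begin{enumerate}
\item The strategy computes $\cD_{k-1}$-measurable probabilities $\pi_{ik}\in[0,1]$ for all $i$.
\item Using $\cD_{k-1}$ and fresh independent randomness $U^{(k)}$, it draws indicators $I_{ik}\le A_{ik}$ with $\E[I_{ik}\mid\cD_{k-1}]=A_{ik}\pi_{ik}$.
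\item The selected labels are measured, giving $\cD_k=\sigma(\cD_{k-1},U^{(k)},(I_{ik}\Xe_i)_i)$.
\end{enumerate}
For a unit that is already labelled, $\pi_{ik}$ is a nominal value, typically the current rule evaluated at $\tX_i$. A wave is \emph{Bernoulli} if $I_{ik}=A_{ik}\one\{U_i^{(k)}\le\pi_{ik}\}$ with i.i.d.\ uniform $U_i^{(k)}$. Set $I_i=\sum_kI_{ik}$.

\begin{assumption}[Design]\label{a:design}
There are constants $D<\infty$ and $b\in(0,1]$ such that:
\begin{enumerate}
\item[(i)] $\Var(\sum_ix_iI_{ik}\mid\cD_{k-1})\le D\sum_iA_{ik}\pi_{ik}x_i^2$ for all $k$ and all $x\in\R^N$.
\item[(ii)] $\pi_{ik}\ge b\nu\lambda_{ik}$, for known nonrandom $\lambda_{ik}\ge0$ with $\sum_k\lambda_{ik}=1$.
\end{enumerate}
\end{assumption}

Part (i) holds with $D=2$ whenever the indicators in a wave are pairwise nonpositively correlated. Indeed, their covariance matrix $S$ then satisfies $x^\T Sx\le x^\T Sx+|x|^\T S|x|\le2\sum_iS_{ii}x_i^2$. This covers Bernoulli waves, stratified sampling without replacement, and waves of one draw. In part (ii), many $\lambda_{ik}$ may vanish. For example, $\lambda_{iK}=1$ puts no floor on any wave but the last. Probabilities equal to one are allowed.

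\subsection{Forecast-based multiwave weights}

Define
\[
s_{ik}=\prod_{j\le k}(1-\pi_{ij}),\qquad F_{ik}=1-s_{ik},\qquad u_{ik}=s_{i,k-1}\pi_{ik},\qquad \Lambda_{ik}=\sum_{j>k}\lambda_{ij},\qquad q_i=F_{iK}/\nu .
\]
Thus $\nu q_i$ is the total labelling probability along the realized path, and the pooled weight is $I_i/(\nu q_i)$. Assumption~\ref{a:design} gives $q_i\ge(1-e^{-b\nu})/\nu\ge b/2$.

Let $g:\R^p\to[b/2,\infty)$ be a $\cT$-measurable function, which we regard as a \emph{forecast} of $q_i$ from $\tX_i$. Fix $\kappa\ge1$ and put
\begin{equation}\label{eq:stick}
r_{ik}=\min\Big\{\Big(1-\frac{F_{ik}}{\nu g_i}\Big)_+,\ \kappa s_{ik}\Lambda_{ik}\Big\},\qquad c_{ik}=r_{i,k-1}-r_{ik}.
\end{equation}
The sequence $r_{ik}$ decreases from $r_{i0}=1$ to $r_{iK}=0$. With the convention $0/0=0$, our weights are
\begin{equation}\label{eq:W}
W_i=\sum_{k=1}^KI_{ik}w_{ik},\qquad w_{ik}=c_{ik}/u_{ik}.
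\end{equation}
These are the weights of KB with their constants $c_k$ replaced by the predictable, unit-specific shares $c_{ik}$. While the first term of the minimum is positive and is the smaller one, a selected unit gets the weight $1/(\nu g_i)$, whichever wave selects it. The second term ensures that the remaining share never exceeds what the guaranteed future sampling can absorb.

\subsection{Point estimator}

Let $\dot l_\theta$ be a measurable subgradient of the loss in $\theta$, and define
\[
\psi=\dot l_{\theta_0}(V),\qquad m(\tX)=\E[\psi\mid\tX],\qquad \eps=\psi-m(\tX),\qquad \Gamma(\tX)=\E[\eps\eps^\T\mid\tX].
\]
Let $\hat m_{ik}\in\R^d$ be a $\cD_{k-1}$-measurable prediction of $\psi_i$, which may be refitted after every wave. Put
\[
R_{ik}=r_{ik}/s_{ik},\qquad J_{ik}=A_{ik}(w_{ik}-R_{ik}),\qquad \xi_{ik}=J_{ik}(I_{ik}-\pi_{ik}).
\]
Lemma~\ref{lem:mart} shows that $W_i=1+\sum_k\xi_{ik}$. With $L_N(\theta)=N^{-1}\sum_iW_il_\theta(V_i)$, the estimator is
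\begin{equation}\label{eq:est}
\hat\theta\in\operatorname*{arg\,min}_{\theta\in\Theta}\Big\{L_N(\theta)-\theta^\T\frac1N\sum_{i,k}\xi_{ik}\hat m_{ik}\Big\}.
\end{equation}
The objective is convex for a convex loss. A minimizer exists with probability tending to one, and otherwise $\hat\theta$ is arbitrary. If the predictions are not refitted, the correction is $\theta^\T N^{-1}\sum_i(W_i-1)\hat m_i$.

\subsection{Variance estimator and confidence intervals}

Let $\delta_n=n^{-1/4}$ and $\hat\phi_i=W_i\dot l_{\hat\theta}(V_i)-\sum_k\xi_{ik}\hat m_{ik}$. Define $\hat\Sigma=\hat H^{-1}\hat\Omega\hat H^{-1}$, where
\[
\hat\Omega=\frac\nu N\sum_i\hat\phi_i\hat\phi_i^\T,\qquad
\hat H_{jj'}=\frac1{4\delta_n^2}\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'L_N(\hat\theta+\delta_n\sigma e_j+\delta_n\sigma'e_{j'}).
\]
For $a\in\R^d$, the Wald interval for $a^\T\theta_0$ is $a^\T\hat\theta\pm z_{1-\alpha/2}(a^\T\hat\Sigma a/n)^{1/2}$.

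\section{Asymptotic theory}

\subsection{Asymptotic linearity}

\begin{assumption}[Loss]\label{a:loss}
The point $\theta_0$ is interior to $\Theta$. The map $\theta\mapsto l_\theta(V)$ is convex, is almost surely differentiable at $\theta_0$, and is $G(V)$-Lipschitz on a fixed neighborhood of $\theta_0$, where $\E[G^2]<\infty$. For some $H\succ0$,
\[
L(\theta_0+t)-L(\theta_0)=\tfrac12t^\T Ht+o(\|t\|^2).
\]
\end{assumption}

This is implied by the part of KB's Assumption 3 that concerns the gold-standard loss. It includes quantiles.

\begin{assumption}[Predictions]\label{a:pred}
For some square-integrable function $\mu(\tX)$,
\[
\frac\nu N\sum_{i,k}\pi_{ik}J_{ik}^2\|\hat m_{ik}-\mu_i\|^2\pto0 .
\]
\end{assumption}

By Lemma~\ref{lem:mart}, either of two simpler conditions suffices. One is that $\hat m_{ik}=\hat m(\tX_i)$ for a $\cT$-measurable $\hat m$ with $P\|\hat m-\mu\|^2\pto0$. The other, suited to fine-tuning, is $n^{-1}\sum_{i,k}A_{ik}\pi_{ik}\|\hat m_{ik}-\mu_i\|^2\pto0$.

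\begin{theorem}\label{thm:lin}
Under Assumptions~\ref{a:design}--\ref{a:pred}, for any forecast $g$,
\[
\sqrt n(\hat\theta-\theta_0)=-H^{-1}\frac{\sqrt n}N\sum_{i=1}^N\phi_i+o_p(1)=O_p(1),\qquad \phi_i\equiv\mu_i+W_i(\psi_i-\mu_i).
\]
Moreover, $\hat H\pto H$ and $\hat\Omega=\nu N^{-1}\sum_i\phi_i\phi_i^\T+o_p(1)$.
\end{theorem}

The design need not converge here, and the constants in the proof do not depend on $K$.

\subsection{Asymptotic normality and efficiency}

\begin{assumption}[Stability]\label{a:stab}\leavevmode
\begin{enumerate}
\item[(i)] For some integrable function $\bar q(\tX)$, we have $N^{-1}\sum_i\E|q_i-\bar q(\tX_i)|\to0$.
\item[(ii)] For some constant $B\le\kappa/2$, we have $1-\prod_{j>k}(1-\pi_{ij})\le B\Lambda_{ik}F_{iK}$ for all $i$ and $0\le k\le K$.
\end{enumerate}
\end{assumption}

Part (i) concerns the total probability only; the rules of individual waves may fail to converge. It forces $\bar q\ge b/2$, and we fix a version for which this holds everywhere. Part (ii) prevents a unit's chance of selection from piling up after its guaranteed sampling has nearly run out. It is automatic, with $B=1/\lambda$, if $\lambda_{iK}\ge\lambda>0$. It holds with $B=2B'/b$ if $\pi_{ik}\le B'\nu\lambda_{ik}$. The latter case includes $K=n$ single draws with probabilities between $b/N$ and $B'/N$.

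\begin{assumption}[Forecast]\label{a:fore}
$P|g-\bar q|\pto0$.
\end{assumption}

Section~\ref{sec:forecast} constructs such a forecast, together with predictions for which $\mu=m$.

\begin{theorem}\label{thm:clt}
Let Assumptions~\ref{a:design}--\ref{a:fore} hold with $\mu=m$. Then $\sqrt n(\hat\theta-\theta_0)\dto\mathcal N(0,\Sigma^*)$ and $\hat\Sigma\pto\Sigma^*$, where
\[
\Sigma^*=H^{-1}\Big(\rho\,\E[mm^\T]+\E\big[\Gamma(\tX)/\bar q(\tX)\big]\Big)H^{-1}.
\]
If the waves are Bernoulli, both conclusions hold for any $\mu$, with $\Sigma^*$ replaced by $H^{-1}\Omega_\mu H^{-1}$, where
\[
\Omega_\mu=\rho\,\E[\psi\psi^\T]+\E\big[(1/\bar q-\rho)(\psi-\mu)(\psi-\mu)^\T\big].
\]
\end{theorem}

For $n=N$, the matrix $\Sigma^*$ is the bound of \citet{RRZ94} for one nonadaptive wave with probability $\bar q$. It remains the bound under our designs. To state this, let $\mathcal H$ be the set of bounded pairs $h=(h_1(\tX),h_2(V))$ with $\E[h_1]=0$ and $\E[h_2\mid\tX]=0$. Define $dP_{N,h}=(1+h_1/\sqrt N)(1+h_2/\sqrt n)\,dP$, and let $\theta_{N,h}$ be a minimizer of the expected loss under $P_{N,h}$.

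\begin{proposition}\label{prop:lam}
Let Assumptions~\ref{a:design}, \ref{a:loss} and~\ref{a:stab} hold. Fix $a\in\R^d$ and a bounded, continuous, nondecreasing $\ell:[0,\infty)\to[0,\infty)$. Every sequence of $\cD_K$-measurable estimators $T_N$ satisfies
\[
\sup_{\mathcal H_0\subset\mathcal H\ \mathrm{finite}}\ \liminf_{N\to\infty}\ \max_{h\in\mathcal H_0}\ \E_{N,h}\,\ell\big(\sqrt n\,|T_N-a^\T\theta_{N,h}|\big)\ \ge\ \E\,\ell(|Z|),\qquad Z\sim\mathcal N(0,a^\T\Sigma^*a).
\]
Under the hypotheses of Theorem~\ref{thm:clt} with $\mu=m$, the estimator $T_N=a^\T\hat\theta$ attains equality.
\end{proposition}

The lower bound adapts the argument of \citet{Arm22}; the new part is its attainment.

\subsection{Confidence interval validity}

By Theorem~\ref{thm:clt}, the Wald interval has limiting coverage $1-\alpha$ whenever the limiting variance of $a^\T\hat\theta$ is positive. Without stability, the realized variance can stay random and correlated with the estimate. We protect against this by comparing it with the variance that the forecast predicts.

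Suppose that $\hat m_{ik}=\hat m(\tX_i)$ with $\hat m$ being $\cT$-measurable. Let $\hat\zeta=\hat H^{-1}a$ and
\[
\hat v=a^\T\hat\Sigma a,\qquad
\tilde v=\frac1N\sum_i\Big[\nu(\hat\zeta^\T\hat m_i)^2+\frac{W_i}{g_i}\big\{\hat\zeta^\T(\dot l_{\hat\theta}(V_i)-\hat m_i)\big\}^2\Big].
\]
With $\varphi(x)=\max(x^{1/4},x^{3/4})$ and a constant $\tau>0$, define
\[
\mathcal C_\tau=a^\T\hat\theta\ \pm\ \sqrt{\tilde v/n}\,\big\{z_{1-\alpha/2}+\tau\varphi(|\hat v/\tilde v-1|)\big\}.
\]

\begin{theorem}\label{thm:ci}
Let Assumptions~\ref{a:design} and~\ref{a:loss} hold. Suppose that $P\|\hat m-m\|^2\pto0$, $Pg=O_p(1)$, and $a^\T H^{-1}\E[\Gamma]H^{-1}a>0$. Then $\mathcal C_\tau$ has length $O_p(n^{-1/2})$, and
\[
\liminf_{N\to\infty}\Prob(a^\T\theta_0\in\mathcal C_\tau)\ge1-\alpha-\beta(\tau),\qquad\beta(\tau)\equiv4\sum_{j\in\mathbb Z}\exp(-\tau^22^{|j|/2}/4).
\]
If Assumptions~\ref{a:stab} and~\ref{a:fore} also hold, then $\sqrt n$ times its half-length converges in probability to $z_{1-\alpha/2}(a^\T\Sigma^*a)^{1/2}$.
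\end{theorem}

Since $\beta(\tau)\to0$ as $\tau\to\infty$, a slight reduction of $\alpha$ gives the nominal level under every design satisfying Assumption~\ref{a:design}. Under stable designs, the limiting length is then as close to the efficient length as desired.

\section{Obtaining the forecast}\label{sec:forecast}

\subsection{Rehearsing the strategy}

All labels in the training sample are known. We can therefore hide them and run the strategy on these $N_0$ units as though they were a Phase I sample. This \emph{rehearsal} costs no labels and yields totals $q_1^{\rm reh},\dots,q_{N_0}^{\rm reh}$.

To turn the totals into a function, enumerate as $g^{(1)}\equiv b/2,g^{(2)},\dots$ the functions $\max(b/2,f)$, where $f$ is a finite rational combination of indicators of half-open dyadic cubes. For every $P$, they are dense in $\{f\in L^1(P_{\tX}):f\ge b/2\}$. Let $g$ minimize $\sum_i|g^{(j)}(\tX_i)-q_i^{\rm reh}|$ over the training units, among the indices $j\le N_0$ with $\sup g^{(j)}\le N_0^{1/4}$.

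For the predictions, let $\tilde\theta$ be the ordinary M-estimator on the training sample. Partition $\R^p$ into cubes of side $N_0^{-1/(2p)}$. Let $\hat m(x)$ be the average of $\dot l_{\tilde\theta}$ over the training units in the cube containing $x$, or zero if there are none.

\begin{proposition}\label{prop:reh}
Under Assumption~\ref{a:loss}, $P\|\hat m-m\|^2\pto0$. Suppose the strategy is specified for every Phase I size, needs no training sample itself, and satisfies Assumption~\ref{a:design}(ii). If it satisfies Assumption~\ref{a:stab}(i), then $P|g-\bar q|\pto0$. If merely $N^{-1}\sum_i\E[q_i]=O(1)$, then $Pg=O_p(1)$.
\end{proposition}

These constructions are chosen because they work for every $P$; any consistent learners may replace them.

We now specialize to the scheme of KB. It has a fixed number of Bernoulli waves, symmetric strategies, and rules with values in $[b,1-b]$ that converge in $L^1$ to limits $\bar\pi^{(k)}$. Write
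\[
\bar u_k=\bar\pi^{(k)}\prod_{j<k}(1-\bar\pi^{(j)}),\qquad\bar\pi=\sum_k\bar u_k,\qquad\chi=\sum_kc_k^2/\bar u_k .
\]
Their estimator with tuning matrix $\Omega$ has asymptotic variance $\Sigma^{\rm MPD}(\Omega)$. In our notation, its control variate is $\mu_\Omega=H\Omega H_{\gamma_0}^{-1}\dot l_{\gamma_0}(\tX)$, where $\gamma_0$ and $H_{\gamma_0}$ are the minimizer and Hessian of the expected proxy loss.

\begin{corollary}\label{cor:KB}
Under this scheme and Assumption~\ref{a:loss}, there is an estimator that uses no additional labels and satisfies
\[
\sqrt N(\hat\theta-\theta_0)\dto\mathcal N(0,\Sigma^*),\qquad\Sigma^*=H^{-1}\big(\E[mm^\T]+\E[\Gamma/\bar\pi]\big)H^{-1},
\]
with $\hat\Sigma\pto\Sigma^*$. Whenever KB's Theorem 2 also applies,
\begin{equation}\label{eq:gap}
H\{\Sigma^{\rm MPD}(\Omega)-\Sigma^*\}H=\E[(\chi-1/\bar\pi)\Gamma]+\E[(\chi-1)(m-\mu_\Omega)(m-\mu_\Omega)^\T]\succeq0 .
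\end{equation}
\end{corollary}

By Cauchy--Schwarz, $\chi\ge1/\bar\pi$, with equality only where $\bar u_k=c_k\bar\pi$ for all $k$. Equality therefore requires the waves to have proportional sampling intensities, which adaptive designs are built to avoid.

For example, let $d=1$ and $m=0$, and let $\Gamma\not\equiv0$ be supported on a set of probability $\eta<1/2$. Sample uniformly with probability $\eta$ in wave 1. In wave 2, use probability $1/2$ on the set and $\eta$ elsewhere. KB's default takes $c_k$ proportional to the wave sizes, so $c_1\ge2/5$. The ratio $\Sigma^{\rm MPD}(\Omega)/\Sigma^*$ is then at least $0.08/\eta$ for every $\Omega$.

\subsection{What can be done without the strategy}

The \emph{log} consists of the $\tX_i$, the measured labels, and all the $\pi_{ik}$, $I_{ik}$ and $U^{(k)}$. Call an estimator \emph{log-based} if it is a function of the log and independent randomization, the same function for every strategy.

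\begin{theorem}\label{thm:log}\leavevmode
\begin{enumerate}
\item[(a)] Let $\tX\sim{\rm Unif}[0,1]$ and $\Xe\sim\mathcal N(0,1)$ be independent, let $\theta_0=\E[\Xe]=0$, and take two Bernoulli waves with $\pi_{i1}=1/2$. Suppose that $T_N$ is log-based and that
\begin{equation}\label{eq:effhyp}
\sqrt N\,T_N=\frac1{\sqrt N}\sum_i\frac{I_i\Xe_i}{\{1+\pi^{(2)}(\tX_i)\}/2}+o_p(1)
\end{equation}
whenever the second-wave rule is a fixed step function $\pi^{(2)}:[0,1]\to[1/4,3/4]$. Then there is a symmetric adaptive strategy with $\sup_x|\pi^{(2)}(x)-1/2|\to0$ under which $\sqrt N\,T_N\pto\infty$.
\item[(b)] Fix the design constants and $\kappa$. For each $\eta>0$, there is an estimator $\hat\theta_\eta$, computed from the log, the training sample and one random number, with the following property. Under Assumptions~\ref{a:design}, \ref{a:loss} and~\ref{a:stab}, it is $\sqrt n$-consistent, and
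\[
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\Prob\big(\sqrt n\|\hat\theta_\eta-\hat\theta^*\|>t\big)=0\qquad\text{for all }t>0,
\]
where $\hat\theta^*$ is the efficient estimator \eqref{eq:est} with $g=\bar q$ and $\hat m=m$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:effhyp} holds for every estimator that is regular and efficient under these nonadaptive designs \citep[Lemma 25.23]{vdV98}. It also holds for the pooled estimator $N^{-1}\sum_iI_i\Xe_i/F_{iK}$ and for its self-normalized version. The strategy in (a) meets all of KB's assumptions, so their theorem is false for pooled weights. The counterexample uses a growing number of strata and says nothing against pooling with a fixed finite stratification.

\section{Related work}\label{sec:related}

\subsection{Two-phase sampling}

The sampling scheme and the per-wave weights come from KB, who list fixed-size waves and fine-tuning as open extensions. Wave-by-wave unbiased estimation goes back to \citet{Raj56}. For non-informative survey designs, \citet{CM26} show that the efficiency bound depends on the design only through its limiting inclusion probability. Here the selection also depends on earlier labels.

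\subsection{Active inference}

\citet{ZC24} treat a stream of units that are not revisited. \citet{FGR21} and \citet{WNMC26} sample without replacement from a pool. The latter allow fine-tuning and $n/N\to0$, and prove a central limit theorem for means under variance stabilization and fourth-moment conditions. Both combine the rounds with coefficients that are common to all units, as KB do. A linear correction of a convex loss, as in \eqref{eq:est}, is used by \citet{JLZ25}.

\subsection{Adaptive experiments}

\citet{Arm22} and \citet{LS26} give lower bounds for general adaptive experiments, and the latter attain theirs with batched designs that they construct. \citet{LO23} show that pooling propensities improves on averaging batch estimates, under rate conditions. \citet{Shen26} prove efficiency of a one-step estimator under a directional stability condition. \citet{Lei26} obtain intervals for functionals of M-estimands under adaptive data collection and leave efficiency open. To our knowledge, attainment for a given multiwave design with no rate or complexity condition is new, as is Theorem~\ref{thm:log}.

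Several of our tools are borrowed. Predictable stick-breaking weights are due to \citet{Had21}, and covariate-dependent adaptive weights appear in \citet{Zhan21}. Our addition is the rule \eqref{eq:stick}, which tracks the pooled weight of each unit. The within-stratum bias behind Theorem~\ref{thm:log}(a) is the familiar bias of adaptively sampled means \citep{Nie18}. Theorem~\ref{thm:log}(b) uses a random radius as in \citet{CKR05}, and Theorem~\ref{thm:ci} uses a Brownian boundary in the spirit of \citet{RS70}.

\section{Discussion}

With the weights \eqref{eq:W}, the asymptotic variance depends on the design only through $\bar q$. Choosing a multiwave design thus reduces to the single-wave Neyman problem. In particular, a uniform exploratory wave costs nothing to first order if its probability lies below the optimal total probability.

Three limitations remain. First, Theorem~\ref{thm:ci} gives up a positive, though arbitrarily small, amount of efficiency. We do not know whether this is avoidable when the strategy is known. Second, we have not shown that Assumptions~\ref{a:design}(ii) and~\ref{a:stab}(ii) are necessary. Third, our results are asymptotic for fixed $P$ and its local alternatives, and we report no simulations. The universal forecast may converge slowly, although a poor forecast affects neither Theorem~\ref{thm:lin} nor the coverage in Theorem~\ref{thm:ci}.

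\begin{thebibliography}{99}\small
\bibitem[Armstrong(2022)]{Arm22} Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.
\bibitem[Calinescu et al.(2005)]{CKR05} Calinescu, G., Karloff, H., and Rabani, Y. (2005). Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34.
\bibitem[Chen and Lumley(2020)]{CL20} Chen, T. and Lumley, T. (2020). Optimal multiwave sampling for regression modeling in two-phase designs. \emph{Stat. Med.} 39.
\bibitem[Chiba and Morikawa(2026)]{CM26} Chiba, H. and Morikawa, K. (2026). Semiparametric efficient inference under non-informative complex survey designs. arXiv:2609.17288.
\bibitem[Durrett and Resnick(1978)]{DR78} Durrett, R. and Resnick, S. I. (1978). Functional limit theorems for dependent variables. \emph{Ann. Probab.} 6.
\bibitem[Farquhar et al.(2021)]{FGR21} Farquhar, S., Gal, Y., and Rainforth, T. (2021). On statistical bias in active learning: how and when to fix it. \emph{ICLR}.
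\bibitem[Gy\"orfi et al.(2002)]{GKKW02} Gy\"orfi, L., Kohler, M., Krzy\.zak, A., and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.
\bibitem[Hadad et al.(2021)]{Had21} Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S., and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \emph{PNAS} 118.
\bibitem[Hall and Heyde(1980)]{HH80} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem[Hjort and Pollard(1993)]{HP93} Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.
\bibitem[Ji et al.(2025)]{JLZ25} Ji, W., Lei, L., and Zrnic, T. (2025). Predictions as surrogates: revisiting surrogate outcomes in the age of AI. arXiv:2501.09731.
\bibitem[Kluger and Bates(2026)]{KB26} Kluger, D. M. and Bates, S. (2026). M-estimation under two-phase multiwave sampling with applications to prediction-powered inference. arXiv:2602.16933.
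\bibitem[Leiner et al.(2026)]{Lei26} Leiner, J., Bibaut, A., Kallus, N., Ramdas, A., and Khamaru, K. (2026). Adaptive inference for functionals of M-estimands. arXiv:2609.39274.
\bibitem[Li and Owen(2023)]{LO23} Li, H. H. and Owen, A. B. (2023). Double machine learning and design in batch adaptive experiments. arXiv:2309.15297.
\bibitem[Li and Simchi-Levi(2026)]{LS26} Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.
\bibitem[McIsaac and Cook(2015)]{MC15} McIsaac, M. A. and Cook, R. J. (2015). Adaptive sampling in two-phase designs: a biomarker study for progression in arthritis. \emph{Stat. Med.} 34.
\bibitem[Nie et al.(2018)]{Nie18} Nie, X., Tian, X., Taylor, J., and Zou, J. (2018). Why adaptively collected data have negative bias and how to correct for it. \emph{AISTATS}.
\bibitem[Raj(1956)]{Raj56} Raj, D. (1956). Some estimators in sampling with varying probabilities without replacement. \emph{JASA} 51.
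\bibitem[Robbins and Siegmund(1970)]{RS70} Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.} 41.
\bibitem[Robins et al.(1994)]{RRZ94} Robins, J. M., Rotnitzky, A., and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{JASA} 89.
\bibitem[Rockafellar(1970)]{Roc70} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\bibitem[Shen et al.(2026)]{Shen26} Shen, Z., Zenati, H., Kallus, N., Gretton, A., Khamaru, K., and Bibaut, A. (2026). Efficient inference after directionally stable adaptive experiments. arXiv:2602.21478.
\bibitem[van der Vaart(1998)]{vdV98} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[van der Vaart and Wellner(1996)]{VW96} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
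\bibitem[Wu et al.(2026)]{WNMC26} Wu, S., Nair, Y., Maechler, A., and Cand\`es, E. J. (2026). Pro-active inference. arXiv:2610.34681.
\bibitem[Zhan et al.(2021)]{Zhan21} Zhan, R., Hadad, V., Hirshberg, D. A., and Athey, S. (2021). Off-policy evaluation via adaptive weighting with data from contextual bandits. \emph{KDD}.
\bibitem[Zrnic and Cand\`es(2024)]{ZC24} Zrnic, T. and Cand\`es, E. J. (2024). Active statistical inference. \emph{ICML}.
\end{thebibliography}

\appendix

\section*{Guide to the appendices}

Appendix~\ref{app:w} studies the weights, and the later appendices prove the results in the order stated. Throughout, $C_0=2\kappa/b$, and $C$ is a constant depending only on $b$, $D$ and $\kappa$. Let $\cF_k=\sigma(\cD_k,V_1,\dots,V_N)$. Since $U^{(k)}$ is fresh, the law of $(I_{ik})_i$ given $\cF_{k-1}$ is the same as its law given $\cD_{k-1}$. We use five published results.

\begin{itemize}
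\item[(R1)] \emph{Convexity} \citep{HP93}. Pointwise convergence in probability of convex random functions to a finite nonrandom function is uniform on compact sets. If convex random functions equal $t^\T Z_N+\frac12t^\T Ht+o_p(1)$ for each $t$, with $H\succ0$ and $Z_N=O_p(1)$, then their minimizers equal $-H^{-1}Z_N+o_p(1)$.
\item[(R2)] \emph{Martingale CLT} \citep[Theorem 3.2 and Corollary 3.1]{HH80}. Let square-integrable martingale differences $X_{Nj}$ satisfy Lindeberg's condition, $\sum_j\E[X_{Nj}^2;|X_{Nj}|>\delta]\to0$ for all $\delta>0$. If the predictable variation, or $\sum_jX_{Nj}^2$, converges in probability to a constant $v$, then $\sum_jX_{Nj}\dto\mathcal N(0,v)$.
\item[(R3)] \emph{Invariance principle} \citep[Section 2]{DR78}. Suppose each row has infinite total predictable variation, and let $j_N(t)$ be the last index at which it is at most $t$. If Lindeberg's condition holds up to $j_N(t)$ for every $t$, then $t\mapsto\sum_{j\le j_N(t)}X_{Nj}$ converges weakly to standard Brownian motion.
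\item[(R4)] \emph{Local asymptotic minimax theorem} \citep[Theorem 3.11.5]{VW96}. In a locally asymptotically normal family indexed by $x\in\R$, with information $\mathcal I>0$ and a rescaled parameter converging to $x\Psi$, the local asymptotic minimax risk for a subconvex loss is at least that of an $\mathcal N(0,\Psi^2/\mathcal I)$ error.
\item[(R5)] \emph{Partitioning regression} \citep[Theorem 4.2]{GKKW02}. For a square-integrable response and cubes of side $\delta\to0$ with $N_0\delta^p\to\infty$, the cube-average estimator is consistent in mean integrated squared error, under every distribution.
\end{itemize}

\section{Properties of the weights}\label{app:w}

Assumption~\ref{a:design} is in force throughout this appendix.

\begin{lemma}\label{lem:mart}
We have $0\le w_{ik}\le C_0/\nu$ and $0\le R_{ik}\le\kappa$. The process $Y_{ik}=1+\sum_{j\le k}\xi_{ij}$ is an $(\cF_k)$-martingale. It equals $R_{ik}$ when $A_{i,k+1}=1$, and $Y_{iK}=W_i$. In addition,
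\begin{equation}\label{eq:mom}
\E[W_i\mid\cF_0]=1,\qquad\E\Big[\sum_k\xi_{ik}^2\Bigm|\cF_0\Big]\le\E\Big[\sum_k\pi_{ik}J_{ik}^2\Bigm|\cF_0\Big]\le C/\nu .
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $i$. The bound on $R_k$ is immediate from \eqref{eq:stick}. Both terms of the minimum in \eqref{eq:stick} are nonincreasing in $k$. The first drops by at most $u_k/(\nu g)\le2u_k/(b\nu)$. The second drops by
\[
\kappa(s_{k-1}\lambda_k+u_k\Lambda_k)\le\kappa u_k\{1/(b\nu)+1\}\le C_0u_k/\nu .
\]
Hence $0\le c_k\le C_0u_k/\nu$.

On $\{A_k=1\}$ we have $s_{k-1}>0$ almost surely. There $\pi_kw_k=c_k/s_{k-1}$ and $(1-\pi_k)R_k=r_k/s_{k-1}$. These identities remain true when $\pi_k=0$, since then $c_k=0$, and when $\pi_k=1$, since then $r_k=0$. Adding them gives $R_{k-1}=\pi_kw_k+(1-\pi_k)R_k$.

It follows that $\sum_{j\le k}I_jw_j+A_{k+1}R_k$ has increments $\xi_k$. This process starts at $R_0=1$, so it is $Y_k$. It ends at $W$ because $R_K=0$. It is a martingale because $J_k$ is $\cD_{k-1}$-measurable. Finally, $\E[\xi_k^2\mid\cF_{k-1}]\le\pi_kJ_k^2$, and
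\[
\E\Big[\sum_k\pi_kJ_k^2\Bigm|\cF_0\Big]=\E\Big[\sum_kI_k(w_k-R_k)^2\Bigm|\cF_0\Big]\le\E[W^2\mid\cF_0]+\kappa^2\le C_0/\nu+\kappa^2.\qedhere
\]
\end{proof}

For real $\cF_{k-1}$-measurable $x_{ik}$, define
\[
Q(x)=\frac\nu N\sum_{i,k}\pi_{ik}J_{ik}^2x_{ik}^2,\qquad Z(x)=\frac{\sqrt n}N\sum_{i,k}\xi_{ik}x_{ik},\qquad Z'(x)=\frac\nu N\sum_i\Big(\sum_k\xi_{ik}x_{ik}\Big)^2 .
\]

\begin{lemma}\label{lem:var}\leavevmode
\begin{enumerate}
\item[(a)] $\E[Z(x)^2\mid\cF_0]\le D\,\E[Q(x)\mid\cF_0]$. If $Q(x)\pto0$, then $Z(x)\pto0$ and $Z'(x)\pto0$.
\item[(b)] For a $\cT$-measurable function $f$, $\E[(N^{-1}\sum_iW_if_i-Pf)^2\mid\cT]\le CPf^2/n$.
\item[(c)] If $\cT$-measurable functions $f_N$ are dominated by a fixed integrable $f$, then $N^{-1}\sum_iW_if_N(V_i)-Pf_N\pto0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The contributions of different waves are orthogonal. Assumption~\ref{a:design}(i) therefore gives the stated inequality, and orthogonality for each unit gives $\E[Z'(x)]\le\E[Q(x)]$. For $\eta>0$, set $x_{ik}$ to zero from the first wave at which the running sum defining $Q$ exceeds $\eta$. This change is predictable, and it does nothing on $\{Q\le\eta\}$. Hence
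\[
\Prob\big(Z(x)^2+Z'(x)>t\big)\le(D+1)\eta/t+\Prob(Q(x)>\eta).
\]

(b) Write $N^{-1}\sum_iW_if_i=N^{-1}\sum_if_i+n^{-1/2}Z(f)$, and use (a) and \eqref{eq:mom}.

(c) Apply (b) to $f_N\one\{f\le t\}$. By \eqref{eq:mom}, the remainder has $L^1$ norm at most $2\E[f;f>t]$. Let $t\to\infty$.
\end{proof}

The next lemma is the central estimate. It compares $W_i$ with the infeasible weight $W_i^\circ=I_i/(\nu\bar q_i)$.

\begin{lemma}\label{lem:key}
Let Assumption~\ref{a:stab} hold, and put $\Delta=\E[N^{-1}\sum_i|q_i-\bar q_i|\mid\cT]+P|g-\bar q|$. Then
\begin{equation}\label{eq:key}
\E\Big[\frac1N\sum_i|W_i-W_i^\circ|\Bigm|\cT\Big]\le C(\Delta+\sqrt\Delta),\qquad\Prob(I_i=1\mid\cF_0)\le4\nu\,\E[q_i\mid\cF_0].
\end{equation}
If Assumption~\ref{a:fore} also holds, then for every integrable $f$,
\begin{equation}\label{eq:sq}
\frac\nu N\sum_iW_i^2f_i\pto\E[f/\bar q].
\end{equation}
\end{lemma}

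\begin{proof}
Fix a unit, drop its index, and let $e=|q/g-1|\le(2/b)|q-g|$.

\emph{Step 1: a pathwise inequality.} We claim that
\begin{equation}\label{eq:7e}
\sum_k|c_k-u_k/(\nu g)|\le7e .
\end{equation}
Let $y_k=1-F_k/(\nu g)$ and $z_k=\kappa s_k\Lambda_k$. Then $y_{k-1}-y_k=u_k/(\nu g)$ and $|y_K|=e$. Assumption~\ref{a:stab}(ii) gives $(F_K-F_k)/F_K\le z_k/2$. If $F_K\ge\nu g$, then $y_k\le(F_K-F_k)/F_K$. Otherwise $y_k=e+(F_K-F_k)/(\nu g)\le e+(F_K-F_k)/F_K$. In both cases $y_k\le e+z_k/2$.

If $r_k=y_k$ for all $k$, the sum in \eqref{eq:7e} is zero. If not, let $j\ge1$ be the first index with $r_j\ne y_j$. Either $-e\le y_j<0=r_j$, or $r_j=z_j<y_j\le e+z_j/2$, which forces $y_j\le2e$. In both cases
\[
r_j\le2e,\qquad|r_j-y_j|\le2e,\qquad y_j-y_K\le3e .
\]
The terms of \eqref{eq:7e} with $k<j$ vanish. The $j$th term is $|r_j-y_j|$. The later terms sum to at most $r_j+(y_j-y_K)$. This proves the claim.

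\emph{Step 2: comparison with $I/(\nu g)$.} Expectations in this step are conditional on $\cT$. We have $|W-I/(\nu g)|=\sum_kI_k|w_k-1/(\nu g)|$. Fix $\delta\in(0,1/2]$, and let $\sigma$ be the first $k$ with $s_k<\delta$, or $\infty$ if there is none. The event $\{k\le\sigma\}$ is $\cF_{k-1}$-measurable, and on it $\pi_k\le u_k/\delta$. By \eqref{eq:7e}, the waves $k\le\sigma$ contribute at most $7\E[e]/\delta$ in expectation.

Later waves contribute only on the event $E=\{\sigma\le K,\ A_{\sigma+1}=1\}$. The process $A_{k+1}/s_k$ is a nonnegative supermartingale started at one, so $E$ has probability at most $\delta$. On $E$ we have $Y_\sigma=R_\sigma\le\kappa$, so optional stopping gives $\E[W\one_E]\le\kappa\delta$. Also $F_K>1/2$ on $E$, so $1/(\nu g)\le2(1+e)$ there. Altogether,
\[
\E|W-I/(\nu g)|\le(7/\delta+2)\E[e]+(\kappa+2)\delta .
\]
Average over the units and take $\delta=\min(1/2,\sqrt\Delta)$, letting $\delta\downarrow0$ if $\Delta=0$. The result is at most $C(\Delta+\sqrt\Delta)$.

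\emph{Step 3: replacing $g$ by $\bar q$.} We have $I\le\one\{F_K>1/2\}+\sum_kI_k\one\{F_k\le1/2\}$, and $\pi_k\le2u_k$ when $F_k\le1/2$. Each of the two terms thus has conditional mean at most $2\E[F_K\mid\cF_0]$. This is the second part of \eqref{eq:key}. Since $g$ and $\bar q$ are $\cF_0$-measurable, it yields
\[
\E\big[|I/(\nu g)-W^\circ|\bigm|\cT\big]\le4\E\big[q\,|1/g-1/\bar q|\bigm|\cT\big]\le\frac8b\E\big[|q-g|+|q-\bar q|\bigm|\cT\big].
\]
Averaging completes the proof of \eqref{eq:key}.

\emph{Step 4: squared weights.} Both $\nu W_i$ and $1/\bar q_i$ lie in $[0,C_0]$, so
\[
W_i|\nu W_i-1/\bar q_i|\le C_0\min\{W_i,|W_i-W_i^\circ|\}.
\]
Use the second bound where $|f_i|\le t$, and the first elsewhere. By \eqref{eq:key} and \eqref{eq:mom}, letting $N\to\infty$ and then $t\to\infty$ gives $N^{-1}\sum_iW_i|\nu W_i-1/\bar q_i||f_i|\pto0$. Now apply Lemma~\ref{lem:var}(c) to $f/\bar q$.
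\end{proof}

\section{Asymptotic linearity: proof of Theorem~\ref{thm:lin}}\label{app:lin}

Let $\omega_\delta(V)$ be the Lipschitz constant of $\theta\mapsto l_\theta(V)-\theta^\T\psi$ on the open ball of radius $\delta$ about $\theta_0$. On that ball, $\|\dot l_\theta(V)-\psi\|\le\omega_\delta(V)$. For small $\delta$ we have $\omega_\delta\le2G$. At a point of differentiability of a convex function, nearby subgradients converge to the gradient \citep[Corollary 24.5.1]{Roc70}. Hence $\omega_\delta\to0$ almost surely as $\delta\downarrow0$, and $\E[\omega_\delta^2]\to0$.

For fixed $t$ and $\delta\to0$, the remainder $l_{\theta_0+\delta t}-l_{\theta_0}-\delta t^\T\psi$ therefore has $L^2$ norm $o(\delta)$. In particular $\E[\psi]=\nabla L(\theta_0)=0$. Lemma~\ref{lem:var}(b), applied to the remainder, gives
\begin{equation}\label{eq:exp}
L_N(\theta_0+\delta t)-L_N(\theta_0)=\delta t^\T\frac1N\sum_iW_i\psi_i+\frac{\delta^2}2t^\T Ht+o(\delta^2)+o_p(\delta/\sqrt n).
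\end{equation}
By Assumption~\ref{a:pred} and Lemma~\ref{lem:var}(a),
\[
\frac1N\sum_{i,k}\xi_{ik}\hat m_{ik}=\frac1N\sum_i(W_i-1)\mu_i+o_p(n^{-1/2}).
\]
Take $\delta=n^{-1/2}$ in \eqref{eq:exp}. The objective in \eqref{eq:est}, centered at $\theta_0$ and multiplied by $n$, equals $t^\T Z_N+\frac12t^\T Ht+o_p(1)$ with $Z_N=\sqrt nN^{-1}\sum_i\phi_i$. Lemma~\ref{lem:var} shows that $Z_N=O_p(1)$, and (R1) gives the expansion of $\hat\theta$.

Next take $\delta=\delta_n$. By \eqref{eq:exp} and (R1), $\delta_n^{-2}\{L_N(\theta_0+\delta_nt)-L_N(\theta_0)\}\pto\frac12t^\T Ht$ uniformly on compact sets. Since $(\hat\theta-\theta_0)/\delta_n\pto0$, it follows that $\hat H\pto H$.

Finally, $\hat\phi_i-\phi_i=W_i(\dot l_{\hat\theta}(V_i)-\psi_i)-\sum_k\xi_{ik}(\hat m_{ik}-\mu_i)$. On $\{\|\hat\theta-\theta_0\|<\delta\}$,
\[
\frac\nu N\sum_iW_i^2\|\dot l_{\hat\theta}(V_i)-\psi_i\|^2\le\frac{C_0}N\sum_iW_i\omega_\delta^2(V_i),
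\]
and the right side has mean $C_0\E[\omega_\delta^2]$. The statement about $Z'$ in Lemma~\ref{lem:var}(a) handles the other term. So $\nu N^{-1}\sum_i\|\hat\phi_i-\phi_i\|^2\pto0$. Because $\nu N^{-1}\sum_i\|\phi_i\|^2$ has bounded mean, Cauchy--Schwarz gives the claim about $\hat\Omega$. \qed

\section{Asymptotic normality and efficiency}\label{app:clt}

Fix $a$, put $\zeta=H^{-1}a$, and let $S_N=\sqrt nN^{-1}\sum_i\zeta^\T\phi_i$. Theorem~\ref{thm:lin} gives $\sqrt n\,a^\T(\hat\theta-\theta_0)=-S_N+o_p(1)$.

\subsection{The label martingale}\label{app:label}

This subsection uses only Assumptions~\ref{a:design} and~\ref{a:loss}, with $\mu=m$. Start from $\cT$ and reveal $\tX_1,\dots,\tX_N$ one at a time. Then, in each wave, reveal $U^{(k)}$ followed by $I_{1k}\Xe_1,\dots,I_{Nk}\Xe_N$ one at a time. The choice of the next label depends only on what has been revealed. By induction, the unrevealed labels therefore remain conditionally independent, with laws $P(\cdot\mid\tX_i)$.

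Since $\phi_i=m_i+W_i\eps_i$, the variable $S_N$ is the terminal value of a martingale for this filtration. Its increments are $\sqrt nN^{-1}\zeta^\T m_i$ and $\sqrt nN^{-1}I_{ik}w_{ik}\zeta^\T\eps_i$, and its predictable variation is
\begin{equation}\label{eq:pv}
\langle S_N\rangle=\nu\E[(\zeta^\T m)^2]+\frac\nu N\sum_iW_i^2\,\zeta^\T\Gamma_i\zeta .
\end{equation}
By $\nu W_i\le C_0$ and \eqref{eq:mom}, the Lindeberg sum is at most
\[
\E\big[(\zeta^\T m)^2;|\zeta^\T m|>\delta\sqrt N\big]+C_0\E\big[(\zeta^\T\eps)^2;C_0|\zeta^\T\eps|>\delta\sqrt n\big]\to0 .
\]

\subsection{Proof of Theorem~\ref{thm:clt}}

If $\mu=m$, then \eqref{eq:sq} and \eqref{eq:pv} give $\langle S_N\rangle\pto a^\T\Sigma^*a$. Normality follows from (R2) and the Cram\'er--Wold device.

For Bernoulli waves and general $\mu$, put $f=\zeta^\T(\psi-\mu)$ and use a different filtration. Reveal $V_1,\dots,V_N$ one at a time, and then the $U_i^{(k)}$ in lexicographic order of $(k,i)$. Then $S_N$ is a sum of the martingale differences $\sqrt nN^{-1}\zeta^\T\psi_i$ and $\sqrt nN^{-1}\xi_{ik}f_i$. Lindeberg's condition follows as above from $|\xi_{ik}|\le C/\nu$ and \eqref{eq:mom}. By Lemma~\ref{lem:mart},
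\[
\sum_k\xi_{ik}^2=W_i^2-1-2\sum_kR_{i,k-1}\xi_{ik}.
\]
We claim that $\nu N^{-1}\sum_if_i^2\sum_kR_{i,k-1}\xi_{ik}\pto0$. The part with $f_i^2\le t$ is $O_p(n^{-1/2})$ by Lemma~\ref{lem:var}(a). The rest has $L^1$ norm at most $C\E[f^2;f^2>t]$, because \eqref{eq:mom} gives $\nu\E[|\sum_kR_{i,k-1}\xi_{ik}|\mid\cF_0]\le C$. This proves the claim. By \eqref{eq:sq}, the sum of squared increments therefore converges to
\[
\rho\E[(\zeta^\T\psi)^2]+\E[f^2/\bar q]-\rho\E[f^2]=\zeta^\T\Omega_\mu\zeta,
\]
and (R2) applies.

For the variance estimator, under any within-wave mechanism, Lemma~\ref{lem:var}(c) and \eqref{eq:sq} give
\[
\frac\nu N\sum_i(\zeta^\T\mu_i+W_if_i)^2\pto\rho\E[(\zeta^\T\mu)^2+2\zeta^\T\mu f]+\E[f^2/\bar q]=\zeta^\T\Omega_\mu\zeta .
\]
Theorem~\ref{thm:lin} and the identity $\Sigma^*=H^{-1}\Omega_mH^{-1}$ finish the proof. \qed

\subsection{Proof of Proposition~\ref{prop:lam}}

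We first show that, for bounded $f$,
\begin{equation}\label{eq:count}
n^{-1}\sum_iI_if_i\pto\E[\bar qf].
\end{equation}
The part of the sum with $\bar q_i\le t$ equals $N^{-1}\sum_iW_i^\circ\bar q_if_i\one\{\bar q_i\le t\}$. It converges to $\E[\bar qf;\bar q\le t]$ by Lemma~\ref{lem:key}, applied with $g=\bar q$, and Lemma~\ref{lem:var}(c). By \eqref{eq:key}, the rest has $L^1$ norm at most $4\|f\|_\infty\E[\bar q;\bar q>t]+o(1)$. Let $t\to\infty$.

The sampling mechanism cancels from likelihood ratios. The training sample contributes $o_p(1)$ to the log likelihood ratio, since $N_0=o(n)$. By Taylor expansion and \eqref{eq:count}, the log likelihood ratio of $P_{N,xh}$ against $P$ is $xS_N'-x^2\mathcal I/2+o_p(1)$, where
\[
S_N'=N^{-1/2}\sum_ih_1(\tX_i)+n^{-1/2}\sum_iI_ih_2(V_i),\qquad\mathcal I=\E[h_1^2]+\E[\bar qh_2^2].
\]
In the filtration of Appendix~\ref{app:label}, $S_N'$ is a martingale sum with uniformly vanishing increments. By \eqref{eq:count} and (R2), $S_N'\dto\mathcal N(0,\mathcal I)$.

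Under $P_{N,h}$, $n$ times the expected value of $l_{\theta_0+t/\sqrt n}-l_{\theta_0}$ tends to $\frac12t^\T Ht+t^\T\E[\psi(\sqrt\rho\,h_1+h_2)]$. By (R1),
\[
\sqrt n\,a^\T(\theta_{N,h}-\theta_0)\to-\Psi,\qquad\Psi\equiv\sqrt\rho\,\E[\zeta^\T m\,h_1]+\E[\zeta^\T\eps\,h_2].
\]
So (R4) gives the lower bound with variance $\Psi^2/\mathcal I$. By truncating and recentering, choose $h_1\to\sqrt\rho\,\zeta^\T m$ in $L^2(P)$ and $h_2\to\zeta^\T\eps/\bar q$ in $L^2(\bar q\,dP)$. Then $\Psi$ and $\mathcal I$ both tend to $a^\T\Sigma^*a$, which proves the inequality. (It is trivial if $a^\T\Sigma^*a=0$.)

For attainment, the predictable covariation of $S_N$ and $S_N'$ is
\[
\sqrt\nu\,\E[\zeta^\T m\,h_1]+N^{-1}\sum_iW_i\,\E[\zeta^\T\eps\,h_2\mid\tX=\tX_i]\pto\Psi .
\]
By (R2) and Le Cam's third lemma, $S_N\dto\mathcal N(\Psi,a^\T\Sigma^*a)$ under $P_{N,h}$. Contiguity preserves the expansion of Theorem~\ref{thm:lin}. Hence $\sqrt n\,a^\T(\hat\theta-\theta_{N,h})\dto\mathcal N(0,a^\T\Sigma^*a)$ under every $P_{N,h}$. \qed

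\section{Valid intervals without stability: proof of Theorem~\ref{thm:ci}}

Let $\gamma^2(\tX)=\zeta^\T\Gamma(\tX)\zeta$ and $v_N=\nu\E[(\zeta^\T m)^2]+P(\gamma^2/g)$. The variable $v_N$ is $\cT$-measurable and bounded. By Cauchy--Schwarz, $v_N\ge(P\gamma)^2/Pg$, so $1/v_N=O_p(1)$.

\emph{The two variance estimates.} As in Appendix~\ref{app:lin},
\[
\frac1N\sum_i\Big(\|\hat m_i-m_i\|^2+W_i\|\dot l_{\hat\theta}(V_i)-\hat m_i-\eps_i\|^2\Big)\pto0 .
\]
Since $1/g\le2/b$, Lemma~\ref{lem:var}(c) gives $\tilde v=v_N+o_p(1)$. With $f=(\zeta^\T\eps)^2$, Theorem~\ref{thm:lin} and Lemma~\ref{lem:var}(c) give
\[
\hat v-\langle S_N\rangle=\frac\nu N\sum_iW_i^2\big(f_i-\E[f\mid\tX=\tX_i]\big)+o_p(1).
\]
Split $f$ at a level $t$. The bounded part is a martingale sum in the filtration of Appendix~\ref{app:label}, with variance at most $Ct^2/n$. The other part has $L^1$ norm at most $2C_0\E[f;f>t]$. Hence $\hat v=\langle S_N\rangle+o_p(1)$. As $\langle S_N\rangle$ has bounded mean, the length of $\mathcal C_\tau$ is $O_p(n^{-1/2})$.

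\emph{Coverage.} Replacing $v_N$ by $\max(v_N,\eta)$ changes it only on an event whose limiting probability is small for small $\eta$. We may thus assume that $v_N$ is bounded away from zero. Divide the label martingale by $\sqrt{v_N}$, which is known at time zero, and append infinitely many independent $\mathcal N(0,1/N)$ increments. Let $\mathbb B_N$ be the time-changed process in (R3). Then $\mathbb B_N$ converges weakly to a Brownian motion $\mathbb B$, and
\[
S_N/\sqrt{v_N}=\mathbb B_N(t_N),\qquad t_N\equiv\langle S_N\rangle/v_N=\hat v/\tilde v+o_p(1).
\]
The $t_N$ are tight. Every subsequence therefore has a further subsequence along which $(\mathbb B_N,t_N)$ converges weakly to some $(\mathbb B,t_*)$, with arbitrary dependence between the two. Along it, by continuity of $\mathbb B$ and the portmanteau theorem, the limit superior of the noncoverage probability is at most
\[
\Prob\big(|\mathbb B(t_*)|\ge z_{1-\alpha/2}+\tau\varphi(|t_*-1|)\big)\le\alpha+\Prob\big(\exists t\ge0:|\mathbb B(t)-\mathbb B(1)|>\tau\varphi(|t-1|)\big).
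\]
Consider the range $2^j<|t-1|\le2^{j+1}$ on one side of $1$. By the exponential maximal inequality, it contributes at most
\[
2\exp\{-\tau^2\varphi(2^j)^2/2^{j+2}\}=2\exp(-\tau^22^{|j|/2}/4).
\]
Summing over $j$ and both sides gives $\beta(\tau)$.

\emph{Stable designs.} Under Assumptions~\ref{a:stab} and~\ref{a:fore}, dominated convergence gives $v_N\pto a^\T\Sigma^*a$, and Theorem~\ref{thm:clt} gives $\hat v\pto a^\T\Sigma^*a$. The extra term in $\mathcal C_\tau$ therefore vanishes. \qed

\section{Forecasts and log-based estimators}

\subsection{Proof of Proposition~\ref{prop:reh}}

If $\psi$ is used in place of $\dot l_{\tilde\theta}$, the cube-average estimator is consistent for $m$ by (R5). The estimator $\tilde\theta$ is consistent by (R1). On $\{\|\tilde\theta-\theta_0\|<\delta\}$, Jensen's inequality bounds the squared $L^2(P)$ distance between the two cube-average estimators by
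\[
\sum_{\text{cubes }S}P(\tX\in S)\times\big(\text{training average of }\omega_\delta^2\text{ in }S\big).
\]
This has mean at most $\E[\omega_\delta^2]$, which tends to zero with $\delta$. So $P\|\hat m-m\|^2\pto0$.

Let $P_0$ be the empirical measure of the training sample. Assumption~\ref{a:stab}(i), at size $N_0$, gives $P_0|q^{\rm reh}-\bar q|\pto0$. For each admissible $j$, the function $|g^{(j)}-\bar q|-\bar q$ is bounded by $N_0^{1/4}$ in absolute value. Hoeffding's inequality, a union bound over $j\le N_0$, and the law of large numbers for $\bar q$ give
\[
\max_j\big|P_0|g^{(j)}-q^{\rm reh}|-P|g^{(j)}-\bar q|\big|\pto0 .
\]
Thus $P|g-\bar q|\le\min_jP|g^{(j)}-\bar q|+o_p(1)$, and the minimum tends to zero by density.

For the last claim, comparison with $g^{(1)}\equiv b/2\le q^{\rm reh}$ gives $P_0g\le2P_0q^{\rm reh}=O_p(1)$. The same union bound gives $Pg=P_0g+o_p(1)$. \qed

\subsection{Proof of Corollary~\ref{cor:KB}}

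Take as training sample the $N_0=\lfloor\sqrt N\rfloor$ units with the smallest $U_i^{(1)}$, and let $\eta$ be the largest of these values. Then $\eta\to0$ in mean, and on $\{\eta\le b/2\}$ all these units are labelled in wave 1. Let $\cT$ contain their indices, data and uniforms, together with fresh randomness for the rehearsal. Given $\cT$, the other $N'=N-N_0$ units are i.i.d.\ from $P$, and their $U_i^{(1)}$ are i.i.d.\ uniform on $(\eta,1)$.

On $\{\eta\le b/2\}$, these units therefore undergo Bernoulli multiwave sampling. The first-wave probability is $(\pi_{i1}-\eta)/(1-\eta)\ge b/2$, and the later probabilities are unchanged. On the complementary event, which lies in $\cT$ and has vanishing probability, we may replace all probabilities by $1/2$ without affecting any limit.

Apply our results to the $N'$ units with $\nu=1$, $\lambda_{iK}=1$, $\kappa=2$, $B=1$, and $b/2$ in place of $b$. The adjustment changes each $q_i$ by at most $2\eta$. For the original design, symmetry gives
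\[
N^{-1}\sum_i\E|q_i-\bar\pi(\tX_i)|\le\sum_k\E|\pi_{1k}-\bar\pi^{(k)}(\tX_1)|\to0 .
\]
So the original and the adjusted design both satisfy Assumption~\ref{a:stab} with $\bar q=\bar\pi$. Rehearsing the original strategy, Proposition~\ref{prop:reh} supplies Assumption~\ref{a:fore} and Assumption~\ref{a:pred} with $\mu=m$. Theorem~\ref{thm:clt} and $N'/N\to1$ prove the first claim.

Collecting terms in KB's variance formula gives
\[
H\Sigma^{\rm MPD}(\Omega)H=\E[\psi\psi^\T]+\E[(\chi-1)(\psi-\mu_\Omega)(\psi-\mu_\Omega)^\T],
\]
whereas $H\Sigma^*H=\E[\psi\psi^\T]+\E[(1/\bar\pi-1)\Gamma]$. Conditioning on $\tX$ and subtracting gives \eqref{eq:gap}. Both terms are positive semidefinite because $\chi\ge1/\bar\pi\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm:log}}

(a) Fix an integer $M$, put $\eta=M^{-1/4}/4$, and divide $[0,1]$ into equal intervals $S_1,\dots,S_M$. For $\sigma\in\{\pm1\}^M$, let $\pi_\sigma$ be the second-wave rule equal to $1/2-\eta\sigma_r$ on $S_r$. Let $\mathcal A_M$ be the symmetric adaptive strategy that uses $\pi_{\hat\sigma}$, where
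\[
\hat\sigma_r={\rm sign}(Z_r),\qquad Z_r=\sqrt{M/N}\sum_{i:\tX_i\in S_r}I_{i1}\Xe_i,\qquad{\rm sign}(0)=1.
\]
Run all these designs with the same data and randomization. On $\{\hat\sigma=\sigma\}$, the log of $\mathcal A_M$ coincides with the log of the fixed rule $\pi_\sigma$, and hence so does $T_N$. A union bound over the $2^M$ values of $\sigma$ shows that \eqref{eq:effhyp} holds under $\mathcal A_M$, with $\pi^{(2)}=\pi_{\hat\sigma}$.

The total probability on $S_r$ is $3/4-\eta\hat\sigma_r/2$. The first-wave units therefore contribute
\[
\frac1{\sqrt M}\sum_r\frac{Z_r}{3/4-\eta\hat\sigma_r/2}=\frac1{9/16-\eta^2/4}\Big\{\frac3{4\sqrt M}\sum_rZ_r+\frac{M^{1/4}}8\cdot\frac1M\sum_r|Z_r|\Big\}
\]
to the sum in \eqref{eq:effhyp}. Here $M^{-1/2}\sum_rZ_r$ has second moment $1/2$. The second-wave contribution is centered given the first-wave data and the selection, and has second moment at most $4$. As $N\to\infty$, the $Z_r$ converge jointly to independent $\mathcal N(0,1/2)$ variables, whose absolute values have positive mean. The last term in braces is thus of order $M^{1/4}$, and
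\[
\lim_{M\to\infty}\liminf_{N\to\infty}\Prob_{\mathcal A_M}\big(\sqrt N\,T_N>M^{1/8}\big)=1 .
\]
Choose $M_N\to\infty$ slowly enough that this probability tends to one along $M=M_N$. The strategy that uses $\mathcal A_{M_N}$ at size $N$ has the required properties.

(b) Draw $\varrho\sim{\rm Unif}[\eta/2,\eta]$ independently, and include it in $\cT$. Let $\hat\jmath$ be the first index $j$ with $N^{-1}\sum_i|g^{(j)}(\tX_i)-q_i|<\varrho$, or $1$ if there is none. Define $\hat\theta_\eta$ by \eqref{eq:est}, with forecast $g^{(\hat\jmath)}$ and the predictions $\hat m$ of Proposition~\ref{prop:reh}.

For each $j$, the average defining $\hat\jmath$ converges in probability to $P|g^{(j)}-\bar q|$. Almost surely, $\varrho$ differs from all of these countably many limits. So, with probability tending to one, $\hat\jmath$ equals the first index $j(\varrho)$ with $P|g^{(j)}-\bar q|<\varrho$. The forecast $g^{(j(\varrho))}$ is $\cT$-measurable, and Theorem~\ref{thm:lin} applies to it. This gives $\sqrt n$-consistency.

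Let $W_i$ and $W_i^*$ be the weights for the forecasts $g^{(j(\varrho))}$ and $\bar q$. Then
\[
\sqrt n(\hat\theta_\eta-\hat\theta^*)=-H^{-1}\frac{\sqrt n}N\sum_i(W_i-W_i^*)\eps_i+o_p(1).
\]
The sum is a martingale sum in the filtration of Appendix~\ref{app:label}. Apply Lemma~\ref{lem:key} to both sets of weights, and use \eqref{eq:mom}. For every $t>0$, the second moment of $\sqrt nN^{-1}\sum_i(W_i-W_i^*)\eps_i$ is at most
\[
C_0\,\E\Big[\frac1N\sum_i|W_i-W_i^*|\operatorname{tr}\Gamma_i\Big]\le Ct(\eta+\sqrt\eta)+C\,\E[\operatorname{tr}\Gamma;\operatorname{tr}\Gamma>t]+o(1).
\]
Let $N\to\infty$, then $\eta\downarrow0$, and then $t\to\infty$. \qed

\end{document}
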